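\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
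\newcommand{\oM}{\overline{\mathfrak{M}}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\taubar}{\overline{\tau}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\nv}{\mathrm{nv}}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\Zmod}{\widetilde{\mathcal{Z}}^{\mathrm{mod},x}}
\newcommand{\Ymod}{\widetilde{Y}^{\mathrm{mod},x}}
\newcommand{\Ynv}{\widetilde{Y}^{\mathrm{nv},x}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Barsotti--Tate local models for $e\le p-1$]{Local models for tame potentially Barsotti--Tate deformation rings when $e\le p-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
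Let $K$ be a $p$-adic field with ramification index $e\le p-1$. We prove a local model theorem for the stacks of $2$-dimensional potentially Barsotti--Tate representations of $G_K$ of non-scalar tame type, with no further condition on $p$, on the residue degree $f$, or on the type. One explicit family of points, which occurs only when $e=p-1$, must be excluded, and we compute the deformation rings there. For unramified $K$ and odd $p$ this removes the hypothesis $p>16f+7$ from the theorem of Le Hung--M\'ezard--Morra; for $p=2$ it shows that their theorem fails exactly on this family. We also obtain local models in every dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix a prime $p$ and a finite extension $K/\Q_p$ with ramification index $e$ and residue degree $f$. Let $\cO$ be the ring of integers of a large finite extension of $\Q_p$, with residue field $\F$. To a continuous $\rhobar:G_K\to\GL_2(\F)$ and a tame inertial type $\tau=\chi_1\oplus\chi_2$ one attaches the framed deformation ring $R^{\eta,\tau}_{\rhobar}$ of potentially crystalline lifts of type $\tau$ with Hodge--Tate weights $\{0,1\}$ at every embedding. Rings of this kind are the local input to Kisin's modularity lifting theorems \cite{Kis09}. Caraiani--Emerton--Gee--Savitt \cite{CEGS} realized them as the versal rings of a $p$-adic formal algebraic stack $\cZ^\tau$.

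This stack is the image of a stack $Y$ of Breuil--Kisin modules, whose singularities are those of Iwahori level local models \cite{CL,CEGS}. For unramified $K$ and generic $\tau$ the two stacks agree, and the deformation rings are known \cite{EGS,LLLM}. In general $Y\to\cZ^\tau$ contracts Kisin varieties, and the work of Caruso--David--M\'ezard \cite{CDM} indicated that this creates complicated singularities. For unramified $K$ and $\chi_1\ne\chi_2$, Le Hung--M\'ezard--Morra \cite{LMM} constructed an explicit model of the contraction from each small presentation of $\tau$. They proved that it is smooth locally isomorphic to $\cZ^\tau$ if $p>16f+7$, or if $K=\Q_p$ and $p>7$ \cite[Theorem 1.1.4]{LMM}. Modulo $p$ they need only $p\ge7$ or $K=\Q_5$, and Kansal--Savoie \cite{KS} have used their charts to study the components of the special fiber for $p\geq5$.

We settle the local model theorem for all $p$ and $f$, and extend it to ramified fields. Assume $\chi_1\neq\chi_2$. In \S\ref{subsec:loop} we attach to $\tau$ a collection of $2^f$ explicit $p$-adic formal schemes $\Zmod$, following the construction of \cite{LMM}. We say that $\Zmod$ \emph{models} $\cZ^\tau$ at $\rhobar$ if $\rhobar$ is in the image of a smooth morphism from an open subset of some $\Zmod\times\bA^m$ to $\cZ^\tau$. In that case $R^{\eta,\tau}_{\rhobar}$ is a completed local ring of $\Zmod$, up to formal variables. Call $\rhobar$ \emph{exceptional} if
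\[
e=p-1,\qquad \tau\text{ is a principal series type},\qquad \rhobar|_{I_K}\cong\taubar .
\]

\begin{thm}[Theorem \ref{thm:main}, Proposition \ref{prop:zariski}]\label{thm:intro:main}
Assume $e\le p-1$. At every point which is not exceptional, $\cZ^\tau$ is modeled by one of the $\Zmod$. Moreover:
\begin{enumerate}
\item If $2e<p-1$, one model works at all points.
\item If $K$ is unramified, only the models of \cite{LMM} are needed. If in addition $p\geq5$, or $p=3$ and $\chi_1/\chi_2$ is not quadratic, then one of them is Zariski locally isomorphic to a $\GL_2^f$-torsor over $\cZ^\tau$.
\end{enumerate}
\end{thm}

For unramified $K$, exceptional points exist only when $p=2$. The next result shows that the exception is real.

\begin{thm}[Theorem \ref{thm:exceptional}, Corollary \ref{cor:two}]\label{thm:intro:exc}
If $\rhobar$ is exceptional, $\Spec R^{\eta,\tau}_{\rhobar}$ is an explicit union of three complete intersections with disjoint generic fibers.

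Suppose $K=\Q_{2^f}$, and write $\chi_1/\chi_2=\prod_{j\in J}\omega_j$ in terms of the fundamental characters, with $J\subset\Z/f\Z$. Then $R^{\eta,\tau}_{\rhobar}$ is a power series ring over $\cO\ps{s,t,b_j,c_j: j\in\Z/f\Z}/(I_1\cap I_2\cap I_3)$, where
\[
I_1=\big(s,t,(c_j)_j\big),\quad I_2=\big(s-2,t-2,(b_j)_j\big),\quad I_3=\big(s,t-2,(b_j)_{j\in J},(c_j)_{j\notin J}\big).
\]
Even up to formal variables, this is not a completed local ring of any model of \cite{LMM}.
\end{thm}

Combined with the geometric study of the models in \cite{LMM}, these theorems remove the restriction on $p$ from \cite[Theorem 1.1.1]{LMM}.

\begin{cor}[Corollary \ref{cor:gor}]
For every $p$ and every unramified $K$, the normalization of $\cZ^\tau$ is Gorenstein with rational singularities.
\end{cor}

Most of the argument works in any dimension $n$. Choose an integer $0\le d_\kappa\le n$ for each $\kappa:K\hookrightarrow\overline\Q_p$, and consider representations whose $\kappa$-Hodge--Tate weights are $1$ with multiplicity $d_\kappa$ and $0$ with multiplicity $n-d_\kappa$. Let $d_j$ be the sum of the $d_\kappa$ over those $\kappa$ inducing the $j$-th embedding of the residue field.

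\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro:n}
Let $K$ be any $p$-adic field and $\tau$ any $n$-dimensional tame inertial type. Assume $d_j\le p-1$ for all $j$. Then the stack of potentially crystalline representations of type $\tau$ with these weights is modeled at each point $\rhobar$ by one of at most $n^f$ explicit formal schemes $\Zmod$, except possibly when all $d_j$ equal $p-1$ and $\rhobar|_{I_K}\cong\taubar$.
\end{thm}

\begin{rmk}(The bound on $e$)
The models, and a criterion for them to apply at a given point (Proposition \ref{prop:rigid}), make sense for every $K$. However, for every $K$ with $e\ge p-1$ and every principal series type, there is a point at which all $2^f$ comparison maps fail to be isomorphisms (Remark \ref{rmk:sharp}). For $e\geq p$ we do not describe the deformation rings at such points.
\end{rmk}

\subsection{Methods}
In \cite{LMM}, the map from $Y$ to \'etale $\varphi$-modules is factored through a stack $\cC$ of lattices without descent data. The image of $Y$ is compared with its model modulo a power of $p$, and the comparison is then lifted by Elkik's theorem. The lifting step is responsible for the bound $p>16f+7$.

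We keep this factorization but need no lifting. The fiber of $Y\to\cC$ over a Frobenius matrix is a space of constant flags, on which $\varphi$ acts trivially. It therefore equals the corresponding fiber of the model, integrally. The straightening of $\varphi$-conjugation, which comes from \cite{PR} and \cite[Lemma 5.2.2]{LLLM}, is used only in characteristic $p$, to check that an explicit map is smooth. We deduce that the image of $Y$ in $\cC$ is smoothly equivalent to the model for all $K$ and $p$.

The main difficulty for small $p$ or ramified $K$ is that $\cC$ no longer embeds in the stack of \'etale $\varphi$-modules. We overcome it by letting $\cC$ depend on $\rhobar$. Every Breuil--Kisin module above $\rhobar$ lies in the lattice $\fM^+$ of vectors with bounded Frobenius orbit, the analogue of $D^+$ in \cite{Col}. If $e<p-1$, a determinant count, like the one behind Raynaud's uniqueness theorem \cite{Ray}, shows that the colength is less than the order of the inertia group of the descent datum. Some character of this group is then missing from the quotient, and the corresponding isotypic part is a lattice which cannot move. If $e=p-1$ the quotient can be the regular representation. This singles out the exceptional points, which we treat by a normal form of Artin--Schreier type.

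\subsection{Notation}
Let $k$ be the residue field of $K$ and $\pi$ a uniformizer, with $\pi=-p$ if $K$ is unramified. Let $E(v)\in W(k)[v]$ be the minimal polynomial of $\pi$, and let $K_\infty$ be obtained by adjoining compatible $p$-power roots of $\pi$. We write $\varpi$ for a uniformizer of $\cO$, and enlarge $\cO$ whenever convenient. The embeddings $\sigma_j=\sigma_0\circ\varphi^{-j}:W(k)\to\cO$ are indexed by $\cJ=\Z/f\Z$, and $E_j=\sigma_j(E)$.

All stacks live over $\Spf\cO$, and $\cO$-schemes are replaced by their $p$-adic completions. Test rings $R$ are Noetherian $\cO$-algebras in which $p$ is nilpotent. The \emph{flat part} of a stack is cut out by the $\varpi$-power torsion. The scheme theoretic image of a proper representable morphism $g$ of $p$-adic formal algebraic stacks of finite type is cut out by the kernel of $\cO\to g_*\cO$. We call $g$ \emph{dominant} if this kernel is zero. Both constructions commute with flat base change.

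\section{Tame types and Breuil--Kisin modules}

\subsection{Exponents of a tame type}\label{subsec:exp}
Let $\tau:I_K\to\GL_n(\cO)$ be a tame inertial type. For an unramified extension $K'/K$ with residue field $k'$ of cardinality $p^{f'}$, put $e'=p^{f'}-1$ and $L=K'(\pi^{1/e'})$. Choose $K'$ so that $\tau$ factors through $\Delta'=\Gal(L/K')$, and put $\Delta=\Gal(L/K)$. Index the embeddings $\sigma_{j'}$ of $W(k')$ by $\Z/f'\Z$, compatibly with those of $W(k)$. The characters $\omega_{j'}(g)=\sigma_{j'}(g(\pi^{1/e'})/\pi^{1/e'})$ of $\Delta'$ satisfy $\omega_{j'-1}=\omega_{j'}^p$.

\begin{defn}
A \emph{system of exponents} for $\tau$ is a tuple $x=(x_j)_{j\in\cJ}$ with $x_j\in(\frac1{e'}\Z)^n$ such that
\[
x_{j,1}\ge\dots\ge x_{j,n}>x_{j,1}-1,\qquad \tau\cong\bigoplus_i\omega_{j'}^{e'x_{j,i}}\quad\text{for $j'$ above $j$}.
\]
We put $a_j=x_{j,n}$ and $\lambda_j=x_{j,1}-x_{j,n}$.
\end{defn}

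The choice of $j'$ does not matter, since $\tau\cong\tau^{p^f}$. For any real numbers $b_j$ there is a unique system with $x_{j,i}\in[b_j,b_j+1)$. Up to translating each $x_j$ by $\Z(1,\dots,1)$, there are at most $n^f$ systems.

Suppose that $n=2$ and $\tau$ is non-scalar, so that $0<\lambda_j<1$. There are unique $s_j\in\{\Id,w_0\}$ and $\mu_j\in\Z^2$ with $px_{j-1}=\mu_j+s_j(x_j)$. With $k_j=\mu_{j,1}-\mu_{j,2}$ this gives
\begin{equation}\label{eq:lambda}
p\lambda_{j-1}=k_j+\mathrm{sgn}(s_j)\lambda_j .
\end{equation}
Hence $0\le k_j\le p$, some $k_j$ is non-zero, and $s_j=\Id$ if $k_j=0$. Iterating, we find
$e'x_{-1}=\sum_{i=1}^{f'}p^{i-1}s_{-1}\cdots s_{-i}(\mu_{-i})$. This says that $(s,\mu)$ is a presentation of $\tau$ in the sense of \cite[\S2.1]{LMM}. It is \emph{small} if $k_j\le\frac{p+1}2$ for all $j$.

Every small presentation arises in this way. Indeed, solve the equations $px_{j-1}=\mu_j+s_j(x_j)$ for $x$. Then $|\lambda_j|\le\max_ik_i/(p-1)\le1$, and $\lambda_j\notin\Z$ because $\tau$ is non-scalar. By \eqref{eq:lambda}, $\lambda_{j-1}>0$ if $k_j>0$, and $\lambda_{j-1}=\lambda_j/p$ if $k_j=0$. So $0<\lambda_j<1$ for all $j$.

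\subsection{Breuil--Kisin modules and Galois deformation rings}
Fix $\mathbf d=(d_\kappa)$ as in the introduction. Put $D_j(v)=\prod_{\kappa|j}(v-\kappa(\pi))^{d_\kappa}$, a polynomial of degree $d_j$. By the \emph{two-dimensional case} we mean that $n=2$, all $d_\kappa=1$ and $\tau$ is non-scalar. Then $D_j=E_j$ and $d_j=e$.

The ring $(W(k')\otimes_{\Z_p} R)\ps{u}=\prod_{j'}R\ps u$ has the usual actions of $\Delta$ and of $\varphi$, with $\varphi(u)=u^p$. We put $v=u^{e'}$, and $v^a=u^{e'a}$ for $a\in\frac1{e'}\Z$. Let $Y^\nv(R)$ be the groupoid of rank $n$ projective modules $\fM=\bigoplus\fM^{(j')}$ over this ring, with commuting semilinear actions of $\Delta$ and of a Frobenius $\phi$, such that for each $j'$ above $j$, locally on $R$:
\begin{itemize}
\item $\fM^{(j')}/u\cong\tau^\vee\otimes R$ as a representation of $\Delta'$;
\item the map $\varphi^*\fM^{(j'-1)}\to\fM^{(j')}$ has determinant $D_j(v)$ up to a unit, and its cokernel is killed by $E_j(v)$.
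\end{itemize}
Let $\cR$ be the stack of rank $n$ \'etale $\varphi$-modules $M=\bigoplus_{j\in\cJ}M_j$ over $(W(k)\otimes R)\ls v$. It receives a map from $Y^\nv$, given by $M=\fM[1/u]^\Delta$, and $M_j=\fM^{(j')}[1/u]^{\Delta'}$. We attach representations of $G_{K_\infty}$ to \'etale $\varphi$-modules contravariantly. We use the following known results.

\begin{enumerate}
\item[(A)] Let $F\in W(k)[v]$ be monic and congruent to a power of $v$ modulo $p$. The stack of \'etale $\varphi$-modules with a $\phi$-stable projective lattice $\fN$, such that $F$ kills the cokernel of $\varphi^*\fN\to\fN$, is a $p$-adic formal algebraic stack of finite type. Its map to $\cR$ is representable and proper (\cite{PR}, \cite[\S5.4]{EG1}). The same then holds for $Y^\nv$ (see Lemma \ref{lem:fiber}) and for its flat part $Y$. The scheme theoretic image $\cZ\subset\cR$ of $Y$ is an $\cO$-flat $p$-adic formal algebraic stack of finite type, and $Y\to\cZ$ is proper and dominant (\cite[Proposition A.21]{EG2}, \cite[\S5.1]{CEGS}).
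\item[(B)] Breuil--Kisin modules of height $\le1$ for $L$ are anti-equivalent to lattices in crystalline representations of $G_L$ with Hodge--Tate weights in $\{0,1\}$, and to $p$-divisible groups over $\cO_L$, compatibly with restriction to $G_{LK_\infty}$. This restriction is fully faithful on representations of $G_L$ coming from $p$-divisible groups or finite flat group schemes. See \cite{Kis06} and \cite[\S4]{Kim}; the latter includes $p=2$, for which the classification is also due to Lau and to Liu.
\end{enumerate}

In the two-dimensional case $\cZ$ is the stack $\cZ^\tau$. Let $R_{\rhobar}^{\mathbf d,\tau}$ be the reduced $\cO$-flat framed potentially crystalline deformation ring of type $(\mathbf d,\tau)$. The following is proved in \cite{CEGS} for $n=2$ and $p$ odd. We give the argument because we allow $p=2$.

\begin{prop}\label{prop:versal}
The $\overline\F$-points of $\cZ$ correspond to the $\rhobar$ with $R^{\mathbf d,\tau}_{\rhobar}\ne0$, and this ring is versal to $\cZ$ at $\rhobar$.
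\end{prop}
\begin{proof}
Take a point of $\cZ(\F)$, and let $R_\infty$ be the pro-Artinian framed deformation ring of the associated representation of $G_{K_\infty}$. Its quotient $S$ cut out by $\cZ$ is a Noetherian versal ring for $\cZ$. The stack $Y$ is flat, and it is reduced because the generic fiber of its local model is a product of Grassmannians \cite{CL}. As $Y\to\cZ$ is proper and dominant, $S$ is flat and reduced, and its $\overline\Z_p$-points are the lifts which come from $Y$.

We have $G_K=G_LG_{K_\infty}$. So (B) and functoriality show that these lifts are the restrictions of potentially crystalline representations of $G_K$ of type $(\mathbf d,\tau)$, and that all of them have the same reduction $\rhobar$. Conversely, every such lift of $\rhobar$ comes from $Y$.

A deformation over an Artinian quotient of $R^{\mathbf d,\tau}_{\rhobar}$ is a subquotient of a sum of such lifts, so it is finite flat over $L$. By (B), an $\F[\epsilon]$-point of $R^{\mathbf d,\tau}_{\rhobar}$ is thus determined by its restriction to $G_{K_\infty}$. Hence $R_\infty\to R^{\mathbf d,\tau}_{\rhobar}$ is surjective. Now $S$ and $R^{\mathbf d,\tau}_{\rhobar}$ are reduced flat Noetherian quotients of $R_\infty$ with the same $\overline\Z_p$-points, so they are equal.
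\end{proof}

For a $\Delta$-stable lattice $\fM$ and $a\in\frac1{e'}\Z$, we put
\[
\fM_j^a=(v^a\fM^{(j')})^{\Delta'}\subset M_j .
\]
This is an $R\ps v$-lattice, independent of the choice of $j'$ above $j$. It decreases with $a$, and $\fM_j^{a+1}=v\fM^a_j$. If $\fM$ is $\phi$-stable, then $\phi(\fM^a_{j-1})\subset\fM_j^{pa}$.

\section{Models}
In this section $K$, $p$, $n$ and $\mathbf d$ are arbitrary, and $x$ is a system of exponents for $\tau$.

\subsection{Loop groups and charts}\label{subsec:loop}
Let $G=\GL_n$ and $L^+G(R)=G(R\ps v)$, and let $L_N^+G$ be the kernel of reduction modulo $v^N$. Define integers
\[
h_j=\lfloor pa_{j-1}-a_j\rfloor,\qquad m_j=\sum_i(px_{j-1,i}-x_{j,i}),\qquad N_j=m_j-nh_j+d_j,
\]
and put
\begin{align*}
LG^\bd_j(R)&=\{A\in v^{h_j}\Mat_n(R\ps v):\ \det A\in v^{m_j}D_jR\ps v^\times\},\\
LG^x_j(R)&=\{A\in LG^\bd_j(R):\ C,\ E_jC^{-1}\in\Mat_n(R\ps u),\text{ where }C=v^{x_j}Av^{-px_{j-1}}\}.
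\end{align*}
The integrality of $C$ already implies that $A$ is divisible by $v^{h_j}$, since $px_{j-1,l}-x_{j,i}>pa_{j-1}-a_j-1$. We drop the index $j$ to denote the product over $\cJ$, and put $\Gr_N=(L_N^+G)^\cJ\backslash LG^\bd$.

Let $P_j\subset G$ be the block upper triangular subgroup whose blocks correspond to equal entries of $x_j$. Its preimage $L^+\cP_j\subset L^+G$ consists of the $g\in G(R\ls v)$ with $v^{x_j}gv^{-x_j}\in G(R\ps u)$. So $LG^x_j$ is stable under left multiplication by $L^+\cP_j\supset L_1^+G$, and under right multiplication by $\varphi(L^+\cP_{j-1})\supset P_{j-1}$.

\begin{defn}
Let $\Ynv\subset\Gr_1\times\prod_jP_j\backslash G$ be the closed formal subscheme of pairs $(A,g)$ with $g_jA_jg_{j-1}^{-1}\in LG_j^x$ for all $j$. Let $\Ymod$ be its flat part, and let $\Zmod$ be the scheme theoretic image of $\Ymod$ in $\Gr_1$.
\end{defn}

Translating $x_j$ by $\Z(1,\dots,1)$ only multiplies the matrices by powers of $v$.

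We recall the standard charts. For $\nu_j\in\Z_{\ge0}^n$ with sum $N_j$, let $V(\nu_j)$ be the affine scheme of $B\in\Mat_n(R[v])$ such that $B_{ll}$ is monic of degree $\nu_{j,l}$, $\deg B_{il}<\nu_{j,l}$ for $i\ne l$, and $\det B=v^{N_j-d_j}D_j$. The map $(g,B)\mapsto gv^{h_j}B$ identifies $L^+G\times V(\nu_j)$ with an open subfunctor of $LG_j^\bd$. It is the locus where the quotient of $R\ps v^n$ by the rows of $v^{-h_j}A$ has as a basis the monomials of degree $<\nu_{j,l}$ in the $l$-th coordinate, $1\le l\le n$. These loci cover, by Hermite normal form.

Thus the $U(\nu)=\prod_jG\times V(\nu_j)$ form an open cover of $\Gr_1$. The preimage of $U(\nu)$ in $\Gr_N$ is $U(\nu)\times\bA^m$ with $m=n^2f(N-1)$, and over it $LG^\bd\to\Gr_N$ has the section
\begin{equation}\label{eq:section}
\psi(\kappa,B,\gamma)_j=(1+v\gamma_{j,1}+\dots+v^{N-1}\gamma_{j,N-1})\,\kappa_jv^{h_j}B_j .
\end{equation}

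In the two-dimensional case $h_j=\mu_{j,2}$ and $N_j=k_j+e$. Since $px_{j-1}=\mu_j+s_j(x_j)$, the set $LG^x_j$ consists of the $A's_j^{-1}v^{\mu_j}$, where $A'\in\Mat_2(R\ps v)$ is upper triangular modulo $v$ and has determinant $E_j$ up to a unit. Divide $A_j$ by $v^{h_j}$, and let $l_j$ be the line spanned by the first column of $g_j^{-1}$. The equations of $\Ynv$ become
\begin{equation}\label{eq:rank2}
\begin{gathered}
\det A_j\in v^{k_j}E_jR\ps v^\times,\qquad A_jl_{j-1}\subset v^{k_j}R\ps v^2,\\
(v^{-k_j}A_jl_{j-1})|_{v=0}\subset l_j\ \text{ if }s_j=\Id,\qquad A_j(0)R^2\subset l_j\ \text{ if }s_j=w_0 .
\end{gathered}
\end{equation}
They involve $p$ and $K$ only through the coefficients of the $E_j$. If $e=1$, then $\Ynv$ is smooth locally a product of copies of $XY=p$ and of smooth factors \cite[Lemma 3.3.6 and Table 1]{LMM}, so it is flat and normal. If moreover $(s,\mu)$ is small, then $\Zmod$ is the model $\widetilde\cZ^{\mathrm{mod},\tau}$ of \cite[\S3.3]{LMM}.

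\subsection{Loop groups and Breuil--Kisin modules}
Let $\cC_x=[LG^\bd/_\varphi(L^+G)^\cJ]$, for the action $A_j\mapsto g_jA_j\varphi(g_{j-1})^{-1}$. It classifies \'etale $\varphi$-modules with lattices $\fN_j\subset M_j$ whose Frobenius matrices lie in $LG^\bd$. Multiplying the lattices by a large power of $v$ identifies $\cC_x$ with a closed substack of a stack as in (A). In particular $\cC_x\to\cR$ is representable and proper.

\begin{lemma}\label{lem:fiber}
The lattices $\fN_j=\fM_j^{a_j}$ define a projective morphism $Y^\nv\to\cC_x$ over $\cR$. For every $A\in LG^\bd(R)$,
\[
\Spec R\times_{\cC_x}Y^\nv=\Spec R\times_{\Gr_1}\Ynv .
\]
\end{lemma}
\begin{proof}
Locally on $R$, the module $\fM^{(j')}$ has a basis $(e_i)$ on which $\Delta'$ acts through the characters $\omega_{j'}^{-e'x_{j,i}}$. The vectors $v^{x_{j,i}}e_i$ form a basis of $\fM_j^{a_j}$, and we use the same basis of $\fM_j^{a_j}$ for all $j'$ above $j$. If $A_j$ is the matrix of $\phi$ in these bases, then its matrix in the bases $(e_i)$ is $v^{x_j}A_jv^{-px_{j-1}}$. So $A\in LG^x(R)$. The construction can be reversed, and two choices of bases differ by an element of $\prod_jL^+\cP_j$. Hence $Y^\nv=[LG^x/_\varphi\prod_jL^+\cP_j]$.

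The fiber of $Y^\nv\to\cC_x$ over $A$ therefore classifies the $g\in\prod_jL^+\cP_j\backslash L^+G$ with $g_jA_j\varphi(g_{j-1})^{-1}\in LG^x_j$. But $L^+\cP_j\backslash L^+G=P_j\backslash G$. So each $g_j$ locally has a constant representative, and this is fixed by $\varphi$.
\end{proof}

Let $\cZ_x\subset\cC_x$ be the scheme theoretic image of $Y$. We get proper dominant morphisms
\[
Y\longrightarrow\cZ_x\longrightarrow\cZ .
\]

\subsection{The local model theorem}
Fix $N$ with $(p-1)N>\max_jN_j$. The next lemma is the usual straightening argument (compare \cite[Lemma 3.3.7]{LMM}).

\begin{lemma}\label{lem:straight}
Let $A\in LG^\bd(R)$, let $J\subset R$ be an ideal killed by $\varpi$, and put $\Gamma=(1+v^N\Mat_n(J\ps v))^\cJ$. For each $h\in\Gamma$ there is a unique $g\in\Gamma$ with $g_jA_j\varphi(g_{j-1})^{-1}=(hA)_j$ for all $j$.
\end{lemma}
\begin{proof}
Put $T(X)_j=A_j\varphi(X_{j-1})A_j^{-1}$. Modulo $\varpi$, conjugation by $A_j$ lowers $v$-adic valuations by at most $N_j$. For $i\ge N$ we have $pi-N_j>i$, so $T$ maps $v^i\Mat_n(J\ps v)^\cJ$ into $v^{i+1}\Mat_n(J\ps v)^\cJ$. Since $T$ is a ring homomorphism, it induces an endomorphism of $\Gamma$ whose iterates tend to $1$. The equation is $g=hT(g)$, and its unique solution is $g=hT(h)T^2(h)\cdots$.
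\end{proof}

\begin{prop}\label{prop:smooth}
The sections \eqref{eq:section} induce smooth, jointly surjective morphisms
\[
(\Zmod\cap U(\nu))\times\bA^m\longrightarrow\cZ_x .
\]
\end{prop}
\begin{proof}
Put $W=U(\nu)\times\bA^m$. We first show that $\psi:W\to\cC_x$ is smooth. Both sides are of finite type, so it suffices to check the lifting criterion for $R\to R/J$, with $R$ Artinian local and $\fm_RJ=0$. Suppose an object of $\cC_x(R)$ reduces to $\psi(\bar w)$, with $\bar w\in W(R/J)$. Lifting bases, we represent it by some $A\in LG^\bd(R)$ reducing to $\psi(\bar w)$. The class $w$ of $A$ in $\Gr_N$ lies in $W(R)$ and lifts $\bar w$. We have $\psi(w)=hA$ with $h\in L_N^+G(R)^\cJ$ and $h\equiv1$ modulo $J$. By Lemma \ref{lem:straight}, $\psi(w)$ and $A$ are isomorphic in $\cC_x(R)$, by an isomorphism which is the identity modulo $J$. This proves smoothness.

The same lemma, with $J=R$ a field, shows that the maps $\psi$ are jointly surjective. By Lemma \ref{lem:fiber}, the base change of $Y^\nv\to\cC_x$ to $W$ is $\Ynv|_{U(\nu)}\times\bA^m$. Flat parts and scheme theoretic images commute with smooth base change, so $W\times_{\cC_x}\cZ_x=(\Zmod\cap U(\nu))\times\bA^m$.
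\end{proof}

\begin{defn}
We say that $x$ is \emph{adapted} to $\rhobar\in\cZ(\F)$ if $\cZ_x\to\cZ$ is an isomorphism over an open neighborhood of $\rhobar$.
\end{defn}

If $x$ is adapted to $\rhobar$, then $\Zmod$ models $\cZ$ at $\rhobar$. Explicitly, take any $\oM\in Y(\F)$ above $\rhobar$, and let $z\in\Gr_1(\F)$ be the class of the Frobenius matrices of $(\oM_j^{a_j})_j$. By Lemma \ref{lem:straight} and Propositions \ref{prop:versal} and \ref{prop:smooth}, the rings $R^{\mathbf d,\tau}_{\rhobar}$ and $\widehat\cO_{\Zmod,z}$ become isomorphic after adding formal variables to both. Our main theorem is the following.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item If $ne<p-1$, some system of exponents is adapted to all points of $\cZ$.
\item Assume $d_j\le p-1$ for all $j$. Then each $\rhobar\in\cZ(\F)$ has an adapted system of exponents, except possibly when all $d_j$ equal $p-1$ and $\rhobar|_{I_K}\cong\taubar$.
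\item In the two-dimensional case with $e\le p-1$, each non-exceptional $\rhobar\in\cZ(\F)$ has an adapted system of exponents. If $e=1$, it can be chosen so that $(s,\mu)$ is small.
\end{enumerate}
\end{thm}

Parts (1) and (2) are proved in \S\ref{subsec:max}, and part (3) in \S\ref{subsec:end}.

\section{Rigidity of lattices}

\subsection{The maximal lattice}\label{subsec:max}
Fix $\rhobar\in\cZ(\F)$ and a point $\oM\in Y(\F)$ above it, with \'etale $\varphi$-module $\overline M$. Let
\[
\fM^+=\{m\in\oM[1/u]:\ \text{the sequence }(\phi^l(m))_{l\ge0}\text{ is bounded}\}.
\]
This submodule is stable under $\Delta$ and $\phi$, and it depends only on $\overline M$. We claim that
\begin{equation}\label{eq:plus}
\oM\subset\fM^+\subset u^{-\lfloor ee'/(p-1)\rfloor}\oM .
\end{equation}
The first inclusion is clear. If $m$ has $u$-adic order $w$ with respect to $\oM$, then $\phi(m)$ has order at most $pw+ee'$, because $u^{ee'}$ kills the cokernel of $\varphi^*\oM\to\oM$. So if $w<-ee'/(p-1)$, the orders of the $\phi^l(m)$ strictly decrease, and $m\notin\fM^+$.

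\begin{prop}\label{prop:rigid}
If $\oM_j^{a_j}=(\fM^+)_j^{a_j}$ for all $j$, then $x$ is adapted to $\rhobar$.
\end{prop}
\begin{proof}
For $l\geq1$ and $j\in\cJ$, the condition
\begin{equation}\label{eq:iterates}
\phi^l(\fN_j)\subset v^{\lfloor p^la_j-a_{j+l}\rfloor}\fN_{j+l}
\end{equation}
defines a closed substack of $\cC_x$. It holds on $Y$, since $\phi^l(\fM_j^{a_j})\subset\fM_{j+l}^{p^la_j}$. It therefore holds on the scheme theoretic image $\cZ_x$.

Let $R$ be a finite local $\F$-algebra, and let $\fN\subset\overline M\otimes R$ be an $R$-point of the fiber of $\cZ_x\to\cZ$ over $\rhobar$. For $m\in\fN_j$, the sequence $\phi^l(v^{-a_j}m)=v^{-p^la_j}\phi^l(m)$ is bounded, by \eqref{eq:iterates}. Expanding $m$ in an $\F$-basis of $R$, we get
\[
\fN_j\subset(\fM^+)_j^{a_j}\otimes R=\oM_j^{a_j}\otimes R .
\]
Let $g_j$ be a matrix of this inclusion, and $i_j$ the valuation of $\det g_j$ modulo $\fm_R$. The Frobenius matrices of the two lattices have determinants of the same valuation, so $pi_{j-1}=i_j$ for all $j$. Hence all $i_j$ vanish, and the inclusions are equalities.

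Thus the fiber is $\Spec\F$. A proper morphism with such a fiber is a closed immersion over a neighborhood of the point, and a dominant closed immersion is an isomorphism.
\end{proof}

\begin{cor}\label{cor:gap}
If $\lambda_j<1-\frac e{p-1}$ for all $j$, then $\cZ_x\to\cZ$ is an isomorphism.
\end{cor}
\begin{proof}
By \eqref{eq:plus}, $(\fM^+)_j^{a_j}\subset\oM_j^{a_j-\epsilon}$ for some $0\le\epsilon\le\frac e{p-1}$. All $x_{j,i}$ lie in $[a_j-\epsilon,a_j-\epsilon+1)$, so $\oM_j^{a_j-\epsilon}=\oM_j^{a_j}$. Thus Proposition \ref{prop:rigid} applies at every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
For each $j$, the $n$ exponents leave a gap of length at least $1/n$ on the circle $\mathbb R/\Z$. So we can choose $x$ with all $\lambda_j\le1-1/n$, and (1) follows from Corollary \ref{cor:gap}.

For (2), choose $j'$ above $j$ and put $Q_j=(\fM^+/\oM)^{(j')}$ and $\ell_j=\dim_\F Q_j$. Let $c_j\ge0$ be the dimension of the $j'$-part of the cokernel of $\varphi^*\fM^+\to\fM^+$. Computing the colength of the image of $\varphi^*\oM$ in $\fM^+$ in two ways gives $p\ell_{j-1}+c_j=\ell_j+e'd_j$. Hence
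\begin{equation}\label{eq:count}
\ell_j=\sum_{i\ge1}p^{-i}(e'd_{j+i}-c_{j+i})\le e'=|\Delta'| .
\end{equation}
For $b\in\frac1{e'}\Z$, the quotient $(\fM^+)_j^b/\oM_j^b$ is the $\omega_{j'}^{-e'b}$-isotypic part of $Q_j$.

Suppose that for each $j$ some character of $\Delta'$ does not occur in $Q_j$. Then there are $b_j$ with $(\fM^+)_j^{b_j}=\oM_j^{b_j}$. Let $x$ be the system with entries in $[b_j,b_j+1)$. We have
\[
\oM_j^{a_j}\subset(\fM^+)_j^{a_j}\subset(\fM^+)_j^{b_j}=\oM_j^{b_j}=\oM_j^{a_j},
\]
so $x$ is adapted by Proposition \ref{prop:rigid}.

Otherwise, by \eqref{eq:count}, some $Q_j$ is the regular representation, all $d_i$ equal $p-1$, and all $c_i$ vanish. In the representation ring of $\Delta'$,
\[
[(\fM^+/u)^{(j')}]-[(\oM/u)^{(j')}]=(1-\omega_{j'})[Q_j]=0 .
\]
So $\varphi^*\fM^+\to\fM^+$ is bijective and $(\fM^+/u)^{(j')}\cong\taubar^\vee$. This means that $\rhobar$ is unramified on $G_{LK_\infty}$, and that the inertia group of $K_\infty$ acts by $\taubar$. Both $\rhobar|_{G_L}$ and the unramified representations of $G_L$ are finite flat, so $\rhobar|_{G_L}$ is unramified by (B). Hence $\rhobar|_{I_K}\cong\taubar$.
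\end{proof}

\subsection{Kisin varieties at exceptional points}\label{subsec:kisin}
For the rest of the paper we are in the two-dimensional case. In this subsection $\tau=\chi_1\oplus\chi_2$ is a principal series type, and we take $K'=K$. Define $y_j\in(0,1)$ and integers $r_j$ by
\[
\chi_1/\chi_2=\omega_j^{e'y_j},\qquad py_{j-1}=r_j+y_j .
\]
Then $0\le r_j\le p-1$ and $\chi_1/\chi_2=\prod_j\omega_j^{r_j}$. The $r_j$ are not all $0$, and not all $p-1$. An \emph{eigenbasis} is a basis, at each $j$, on which $\Delta$ acts by $(\chi_1^{-1},\chi_2^{-1})$. In eigenbases, the matrix at $j$ of a $\Delta$-equivariant map has the shape
\begin{equation}\label{eq:shape}
\begin{pmatrix}\alpha_j&v^{y_j}\beta_j\\ v^{1-y_j}\gamma_j&\delta_j\end{pmatrix},\qquad \alpha_j,\beta_j,\gamma_j,\delta_j\in R\ls v .
\end{equation}

Let $\rhobar$ be exceptional, so that $e=p-1$. Then $\rhobar$ is a sum of two characters which are unramified over $L$. So $\overline M\otimes_{\F\ls v}\F\ls u$ has an eigenbasis $(e_1,e_2)$ in which $\phi$ has constant diagonal matrices $\bar t_j$, with $\bar t_j=1$ for $j\ne0$. This basis spans $\fM^+$.

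\begin{lemma}\label{lem:three}
The fiber of $Y^\nv\to\cR$ over an exceptional $\rhobar$ consists of three reduced points $\oM_1,\oM_2,\oM_3$. They are spanned by $(v^{w_{j,1}}e_1,v^{w_{j,2}}e_2)$, where $w_j$ is respectively $(0,1)$, $(1,0)$ and $(y_j,1-y_j)$.
\end{lemma}
\begin{proof}
These lattices have type $\tau$, and their Frobenius matrices are $\bar t_j$ times $\diag(1,v^e)$, $\diag(v^e,1)$ and $\diag(v^{r_j},v^{e-r_j})$. So they lie in the fiber.

Let $\fM$ be a point of the fiber over a finite local $\F$-algebra $R$. It is $\phi$-stable, so it lies in $\fM^+\otimes R$. Let $g_j$ be the matrix of the inclusion in eigenbases. It has the shape \eqref{eq:shape} with $\alpha_j,\dots,\delta_j\in R\ps v$, and the Frobenius matrix of $\fM$ is $g_j^{-1}\bar t_j\varphi(g_{j-1})$.

The determinant condition says that $\varphi(\det g_{j-1})$ equals $v^{p-1}\det g_j$ up to a unit. Hence $\det g_j$ has valuation $1$ modulo $\fm_R$. Its Weierstrass polynomial $v+\xi_j$ satisfies $v^p+\xi_{j-1}=v^{p-1}(v+\xi_j)$, so $\xi_j=0$ and $\det g_j\in vR\ps v^\times$.

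From now on $\alpha_j,\dots,\delta_j$ denote constant terms. The coefficient of $v$ in $\det g_j$ is a unit, so:
\begin{equation}\label{eq:units}
\text{if $\alpha_j,\delta_j\in\fm_R$, then $\beta_j,\gamma_j\in R^\times$.}
\end{equation}
The integrality of Frobenius says that $v$ divides $\mathrm{adj}(g_j)\bar t_j\varphi(g_{j-1})$. The four entries give
\[
\delta_j\alpha_{j-1}=0,\qquad\alpha_j\delta_{j-1}=0,\qquad
\gamma_j\alpha_{j-1}=\epsilon_j\alpha_j\gamma_{j-1},\qquad\beta_j\delta_{j-1}=\epsilon_j'\delta_j\beta_{j-1},
\]
where $\epsilon_j,\epsilon'_j\in\F$, $\epsilon_j=0$ unless $r_j=p-1$, and $\epsilon'_j=0$ unless $r_j=0$. In particular $\prod_j\epsilon_j=\prod_j\epsilon_j'=0$.

Suppose that some $\alpha_{j-1}$ is a unit. Then $\delta_j=0$ and $\gamma_j\in(\alpha_j)$, so $\alpha_j$ is a unit by \eqref{eq:units}. Thus all $\alpha_j$ are units and all $\delta_j$ vanish. Since $\gamma_j\in(\epsilon_j\gamma_{j-1})$, all $\gamma_j$ vanish too. So $\fM\subset\oM_1\otimes R$. In the same way, $\fM\subset\oM_2\otimes R$ if some $\delta_{j-1}$ is a unit.

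In the remaining case all $\beta_j$ and $\gamma_j$ are units. Then $\alpha_{j-1}\in(\epsilon_j\alpha_j)$ and $\delta_{j-1}\in(\epsilon'_j\delta_j)$, so all $\alpha_j$ and $\delta_j$ vanish, and $\fM\subset\oM_3\otimes R$. In each case the inclusion is an equality, because $\det g_j\in vR\ps v^\times$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Let $e\ge p-1$ be arbitrary, and let $\oM$ have an eigenbasis $(e_1,e_2)$ with Frobenius matrices $\diag(1,v^e)$. The lattice $\oM'$ spanned by $(ve_1,v^{-1}e_2)$ has Frobenius matrices $\diag(v^{p-1},v^{e-p+1})$. Both lift to $\cO$, by factoring the $E_j$, so both lie in $Y$. They have the same \'etale $\varphi$-module, and $(\oM')_j^a\ne\oM_j^a$ for all $a$. So no system of exponents is adapted to this point.
\end{rmk}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{subsec:end}
We use the following observation twice. If $\cZ_x\to\cZ$ has a dominant section over a neighborhood of $\rhobar$, then $x$ is adapted to $\rhobar$. Indeed, a section of a separated representable morphism is a closed immersion.

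\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
By part (2), the existence of an adapted system needs proof only when $e=p-1$, $\tau$ is cuspidal and $\rhobar|_{I_K}\cong\taubar$. Take $K'/K$ quadratic. Then $\rhobar|_{G_{K'}}$ is exceptional, and the fiber of $Y\to\cZ$ over $\rhobar$ is a non-empty subscheme of the fiber described in Lemma \ref{lem:three} for $K'$. If $\fM$ is $\Delta$-stable, an element of $\Delta\smallsetminus\Delta'$ exchanges the two $\Delta'$-isotypic parts of $\fM/u$ and commutes with $\phi$. For $\oM_1$ and $\oM_2$, the map $\phi$ is bijective on one part and zero on the other. So the fiber is the reduced point $\oM_3$, and $Y\to\cZ$ is an isomorphism near $\rhobar$. Composing its inverse with $Y\to\cZ_x$ gives a dominant section, so every $x$ is adapted.

Now let $e=1$, and choose an adapted $x$ with $\sum_j\lambda_j$ minimal. Suppose that $k_j>\frac{p+1}2$ for some $j$. Then $k_j\ge\frac p2+1\geq2$, and $\lambda_{j-1}>\frac12$ by \eqref{eq:lambda}. Let $x'$ be obtained from $x$ by replacing $x_{j-1}$ with $(x_{j-1,2}+1,x_{j-1,1})$. This replaces $\lambda_{j-1}$ with $1-\lambda_{j-1}$. We show that $x'$ is adapted, which contradicts minimality.

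Since $k_j\le p$, the map $v^{-h_j}\phi$ induces a map of vector bundles
\[
\fN_{j-1}/v\longrightarrow\fN_j/v^{k_j}
\]
on $\cZ_x$. It is nowhere zero, since the determinant in \eqref{eq:rank2} has valuation $k_j+1<2k_j$ modulo $\varpi$. Its pullback to $Y$ kills the line $l_{j-1}$, so its second exterior power vanishes on $Y$, and hence on $\cZ_x$. Its kernel is therefore a line subbundle on $\cZ_x$ which pulls back to $l_{j-1}$.

Replace $\fN_{j-1}$ by the preimage of this line. On $Y$ this yields the lattices attached to $x'$. As $Y\to\cZ_x$ is dominant, we obtain a morphism $\cZ_x\to\cZ_{x'}$ over $\cZ$ which is compatible with the maps from $Y$, and hence dominant. Near $\rhobar$ it is a section of $\cZ_{x'}\to\cZ$. So $x'$ is adapted.
\end{proof}

We finish with the Zariski local statement, which extends \cite[Theorem 3.3.8]{LMM}.

\begin{prop}\label{prop:zariski}
Assume that $k_j+e\le p-1$ for all $j$, and that for some $j$ the inequality is strict or $s_j=w_0$. Then $\cZ_x=\cZ^\tau$. Let $\widetilde\cZ^\tau\to\cZ^\tau$ be the $\GL_2^\cJ$-torsor of bases of the $\fN_j/v$. The maps $\psi(\kappa,B,0)$ identify the $\Zmod\cap U(\nu)$ with the members of an open cover of $\widetilde\cZ^\tau$.

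If $e=1$, the hypothesis holds for some small presentation when $p\ge5$, and when $p=3$ and $\chi_1/\chi_2$ is not quadratic.
\end{prop}
\begin{proof}
Applying \eqref{eq:lambda} to the largest $\lambda_{j-1}$ gives $\lambda_j\le1-\frac e{p-1}$ for all $j$. Equality for $\lambda_{j-1}$ forces $k_j+e=p-1$, $s_j=\Id$, and equality for $\lambda_j$. By hypothesis this cannot happen for all $j$, so Corollary \ref{cor:gap} gives $\cZ_x=\cZ^\tau$.

Work modulo $\varpi$. By Lemma \ref{lem:straight} and the proof of Proposition \ref{prop:smooth}, $\cZ_x$ and $\Zmod$ have the same preimage $LZ$ in $LG^\bd$. We claim that Lemma \ref{lem:straight} holds with $N=1$ and $J=R$ for $A\in LZ(R)$.

Normalize $A$ as in \eqref{eq:rank2}. Since $N_j\le p-1$, the operator $T$ preserves $v\Mat_2(R\ps v)^\cJ$ and raises valuations on $v^2\Mat_2(R\ps v)^\cJ$. So we must show that it is nilpotent on the quotient. If some $N_j<p-1$, then $T^f$ is zero there. Otherwise all $k_j$ are equal, hence positive, and some $s_j=w_0$. On the $j$-th factor of the quotient, $T^f$ has the form $X\mapsto\Pi X\Pi'$ with $\Pi=A_j(0)\cdots A_{j-f+1}(0)$. At each geometric point there are lines satisfying \eqref{eq:rank2}. In bases beginning with these lines, each $A_i(0)$ is upper triangular, and strictly so if $s_i=w_0$. So $\Pi$ is nilpotent, which proves the claim.

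Thus $\varphi$-conjugation and left translation are free actions of $(L_1^+G)^\cJ$ on $LZ$ with the same orbits, and $\widetilde\cZ^\tau/\varpi=\Zmod/\varpi$. The map $\Zmod\cap U(\nu)\to\widetilde\cZ^\tau$ is therefore an open immersion modulo $\varpi$. Its source is $\cO$-flat, so it is an open immersion.

For the last assertion choose all $\lambda_j\le\frac12$, so that $k_j\le\frac{p+1}2$. Both inequalities are strict if $\chi_1/\chi_2$ is not quadratic. In the stated cases we get $k_j\le p-2$ and $\lambda_j<\frac{p-2}{p-1}$. The second inequality rules out having $k_j=p-2$ and $s_j=\Id$ for all $j$.
\end{proof}

\section{Equations of the exceptional deformation rings}

\subsection{Normal forms}
Let $\rhobar$ be exceptional, and keep the notation of \S\ref{subsec:kisin}. Let $S$ be the power series ring over $\cO$ in the $4ef$ coefficients of
\begin{align*}
\alpha_j&=1+\sum_{i=1}^{p-1}\alpha_{j,i}v^{-i},&\beta_j&=\sum_{1\le i\le p,\ i\ne p-r_j}\beta_{j,i}v^{-i},\\
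\delta_j&=1+\sum_{i=1}^{p-1}\delta_{j,i}v^{-i},&\gamma_j&=\sum_{1\le i\le p,\ i\ne r_j+1}\gamma_{j,i}v^{-i}.
\end{align*}
Define three ideals of $S$ by imposing the following identities, for all $j$:
\begin{align*}
I_1:\quad&\alpha_j=1,\quad\gamma_j=0,\quad\delta_j=v^{-e}E_j;\\
I_2:\quad&\delta_j=1,\quad\beta_j=0,\quad\alpha_j=v^{-e}E_j;\\
I_3:\quad&\alpha_{j,i}=\gamma_{j,i}=0\ \ (i>r_j),\quad\beta_{j,i}=\delta_{j,i}=0\ \ (i>e-r_j),\quad\alpha_j\delta_j-v\beta_j\gamma_j=v^{-e}E_j .
\end{align*}

\begin{thm}\label{thm:exceptional}
The ring $R^{\eta,\tau}_{\rhobar}$ is a power series ring over $S/(I_1\cap I_2\cap I_3)$. The rings $S/I_i$ are $\cO$-flat complete intersections of relative dimension $ef$, and their generic fibers are disjoint.
\end{thm}
\begin{proof}
\emph{Step 1: the three quotients.} The rings $S/I_1$ and $S/I_2$ are power series rings in $ef$ variables. For each $j$, the ring $S/I_3$ has $2e$ remaining variables and $e$ equations. Set $\varpi$ and the $e$ remaining coefficients of $\beta_j$ and $\gamma_j$ equal to zero. The equation becomes $\alpha_j\delta_j=1$, whose only solution over a field is $\alpha_j=\delta_j=1$. So $\varpi$ and the equations are part of a system of parameters, and $S/I_3$ is a flat complete intersection of relative dimension $ef$.

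The coefficient $\delta_{j,e}$ equals $E_j(0)$ modulo $I_1$. It vanishes modulo $I_2$, and also modulo $I_3$ if $r_j>0$. Similarly, $\alpha_{j,e}$ equals $E_j(0)$ modulo $I_2$ and vanishes modulo $I_3$ if $r_j<e$. So the sum of any two of the ideals contains $p$.

\emph{Step 2: a miniversal family.} Let $R$ be an Artinian local $\cO$-algebra with residue field $\F$. In an eigenbasis lifting $(e_1,e_2)$, a deformation of $\overline M$ over $R$ is a tuple $C=(C_j)$ of shape \eqref{eq:shape} lifting $\bar t$. A change of basis replaces $C_j$ by $g_jC_j\varphi(g_{j-1})^{-1}$, with $g\equiv1$ modulo $\fm_R$. Let $\fg$ be the space of tuples of shape \eqref{eq:shape} over $\F$. The linearization of this action is
\[
\partial:\fg\to\fg,\qquad(\partial X)_j=X_j\bar t_j-\bar t_j\varphi(X_{j-1}).
\]
Let $V\subset\fg$ be spanned by the constant diagonal matrices at $j=0$, and by the monomials $u^{-i}$ with $i>0$ prime to $p$, in any entry and at any $j$.

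The map $\partial$ respects the decomposition of $\fg$ into terms of positive, zero and negative degree in $u$. It is bijective in positive degree. In degree zero, its kernel consists of the diagonal matrices independent of $j$, and the matrices at $j=0$ are a complement to its image. In negative degree, a monomial $u^{-pi}$ is congruent modulo $\partial\fg$ to a multiple of a monomial $u^{-i}$. Moreover, if $X\neq0$ has negative degree, then $\partial X$ is non-zero and the order of its deepest pole is divisible by $p$. Hence $\fg=V\oplus\partial\fg$, and $\ker\partial$ is the kernel found in degree zero.

Call $C$ \emph{normal} if $C-\bar t$ involves only the monomials of $V$, where $\bar t$ is lifted to $\cO$. Induction on the length of $R$ shows that every $C$ is equivalent to a normal tuple. It also shows that a change of basis between two normal tuples is a constant diagonal matrix independent of $j$. So the pro-Artinian ring $P$ representing normal tuples is miniversal for $\cR$ at $\overline M$. We write a normal $C_j$ as $t_j$ times a matrix \eqref{eq:shape} with constant term $1$, where $t_0$ is diagonal and $t_j=1$ for $j\ne0$.

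\emph{Step 3: the branches.} Fix $i\in\{1,2,3\}$, and let $w$ be the tuple attached to $\oM_i$ in Lemma \ref{lem:three}. We claim that if a normal $C$ admits a lattice $\fM\in Y^\nv(R)$ lifting $\oM_i$, then $\fM$ is the standard lattice, spanned by $(v^{w_{j,1}}e_1,v^{w_{j,2}}e_2)$.

Let $\fg^0\subset\fg$ consist of the endomorphisms of $\oM_i$, and $\fg^1\subset\fg$ of the Frobenius matrices which preserve $\oM_i$. They are defined by requiring the exponents of $v$ in the entry $(a,b)$ at $j$ to be at least $w_{j,a}-w_{j,b}$, respectively $w_{j,a}-pw_{j-1,b}$. For $i=1,2,3$, the lower bounds defining $\fg^1$ are
\begin{equation}\label{eq:bounds}
\begin{pmatrix}0&-p\\1&-e\end{pmatrix},\qquad
\begin{pmatrix}-e&1\\-p&0\end{pmatrix},\qquad
\begin{pmatrix}-r_j&2y_j+r_j-p\\1-2y_j-r_j&r_j-e\end{pmatrix}.
\end{equation}
We check that
\begin{equation}\label{eq:surj}
\fg^1=(\fg^1\cap V)+\partial\fg^0 .
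\end{equation}
The spaces $\fg^0$ and $\fg^1$ have the same monomials of non-negative degree, so only negative degrees need attention. For $i=3$, all negative monomials of $\fg^1$ lie in $V$. For $i=1$, the only one at $j$ which does not is $v^{y_j+r_j-p}$, in the upper right entry. It equals $\varphi(v^{y_{j-1}-1})$, and this monomial at $j-1$ lies in $\fg^0\cap\fg^1$ and has a smaller pole. So \eqref{eq:surj} follows by induction on the order of the pole. The case $i=2$ is symmetric.

Now choose an eigenbasis lifting $(e_1,e_2)$ for which $\fM$ is the standard lattice. By \eqref{eq:surj} and induction on the length of $R$, we can modify it so that $\fM$ remains standard and the Frobenius tuple becomes normal. By Step 2, the new basis differs from the given one by a constant diagonal matrix. This proves the claim.

The standard lattice lies in $Y^\nv(R)$ exactly when $C$ satisfies \eqref{eq:bounds} and $\det C_j\in v^{-e}E_jR\ps v^\times$. (In rank two the condition on the cokernel then follows.) Both $v^{-e}E_j$ and $\alpha_j\delta_j-v\beta_j\gamma_j$ lie in the group $1+v^{-1}\fm_R[v^{-1}]$, which meets $R\ps v^\times$ trivially. So the determinant condition says that they are equal. Comparing with \eqref{eq:bounds}, we obtain exactly the identities defining $I_i$.

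\emph{Step 4: conclusion.} Let $S'$ be the power series ring over $S$ in the two coordinates of $t_0$. It is a quotient of $P$, and Step 3 shows that
\[
\Spf P\times_\cR Y^\nv=\coprod_{i=1}^3\Spf S'/I_iS' .
\]
By Step 1 this is flat, so we may replace $Y^\nv$ by $Y$. The quotient of $P$ cut out by $\cZ^\tau$ is miniversal for $\cZ^\tau$. Versal morphisms are flat and $Y\to\cZ^\tau$ is dominant, so this quotient injects into $\prod_iS'/I_iS'$. It is therefore $S'/(I_1\cap I_2\cap I_3)S'$. By Proposition \ref{prop:versal}, $R^{\eta,\tau}_{\rhobar}$ is a power series ring over it.
\end{proof}

\subsection{Applications to unramified fields}

\begin{lemma}\label{lem:two}
If $e=1$, the completed local ring of $\Zmod$ at a closed point has at most two minimal primes.
\end{lemma}
\begin{proof}
This ring embeds in the ring of functions on the completion of $\Ymod$ along the fiber. Since $\Ymod$ is normal, the latter is a product of domains indexed by the connected components of the fiber. So it suffices to show that a geometric fiber has at most two connected components. By \eqref{eq:rank2}, such a fiber has the form
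\[
X=\{(l_j)\in(\bP^1)^\cJ:\ l_j\in T_j,\ B_jl_{j-1}\subset l_j\},
\]
where the $B_j$ are $2\times2$ matrices and each $T_j$ is a point or $\bP^1$.

We first show that the non-empty fibers of $l_0:X\to\bP^1$ are connected. Fix $l_f=l_0$. By descending induction, the set $T'_j$ of lines $l_j$ which extend to a solution $(l_j,\dots,l_f)$ is a point or $\bP^1$. Given $l_{j-1}\in T'_{j-1}$, the set of $l_j\in T_j'$ containing $B_jl_{j-1}$ is also a point or $\bP^1$. So the fiber is built by a tower of proper surjections with connected fibers, and it is connected.

If some $T_j$ is a point, renumber so that $j=0$; then $X$ is connected. Otherwise the image of $l_0$ is the set of lines stable under $B_f\cdots B_1$. Indeed, given such a line, we can successively choose $l_j$ between $B_jl_{j-1}$ and $(B_f\cdots B_{j+1})^{-1}(l_0)$. This set is $\bP^1$ or has at most two points.
\end{proof}

\begin{cor}\label{cor:two}
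Let $K=\Q_{2^f}$ and let $\rhobar$ be exceptional. Then $R^{\eta,\tau}_{\rhobar}$ has the presentation stated in Theorem \ref{thm:intro:exc}. Even up to formal variables, it is not a completed local ring of any $\Zmod$.
\end{cor}
\begin{proof}
Here $E_j=v+2$ and $J=\{j:r_j=1\}$. Each of $\beta_j$ and $\gamma_j$ has one coefficient, which we call $b_j$ and $c_j$. The ideal $I_3$ is generated by $\alpha_{j,1},\delta_{j,1}-2,c_j$ for $j\notin J$, and by $\alpha_{j,1}-2,\delta_{j,1},b_j$ for $j\in J$. All three ideals contain $\alpha_{j,1}+\delta_{j,1}-2$, and they contain $\alpha_{j,1}-\alpha_{i,1}$ when $r_i=r_j$. Putting $s=\alpha_{j,1}$ for $j\notin J$ and $t=\alpha_{j,1}$ for $j\in J$ gives the presentation. The ring has three minimal primes, so the last assertion follows from Lemma \ref{lem:two}.
\end{proof}

\begin{cor}\label{cor:gor}
Let $K$ be unramified and $p$ arbitrary. Smooth locally, the normalization of $\cZ^\tau$ is Gorenstein and has rational singularities, in the sense of \cite[Theorem 4.6.6]{LMM}.
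\end{cor}
\begin{proof}
By \cite[Theorem 4.6.6(1)]{LMM}, which has no hypothesis on $p$, the normalization of the model attached to a small presentation has both properties. Theorem \ref{thm:main}(3) and Proposition \ref{prop:smooth} transfer them to a neighborhood of each non-exceptional point. Above an exceptional point the normalization is smooth over $\cO$, by Corollary \ref{cor:two}.
\end{proof}

\subsection{A ramified example}
Let $f=1$ and $e=2m-1\le p-2$. Let $\tau$ be the sum of the two fundamental characters of $I_K$ of niveau $2$, with presentation $s=w_0$, $\mu=(1,0)$. Proposition \ref{prop:zariski} applies. On the chart $\nu=(m,m)$ we have $A=\kappa B$, where $B=v^m+B_{m-1}v^{m-1}+\dots+B_0$. We claim that the model is the complete intersection
\begin{equation}\label{eq:example}
\det B=vE(v),\qquad\tr(\kappa B_0)=0 .
\end{equation}

The conditions \eqref{eq:rank2} on the line are $B_0l=0$ and $\kappa B_0R^2\subset l$, and they imply the trace equation. The coefficient of $v$ in $\det B$ is $E(0)$, and it lies in the ideal generated by the entries of $B_0$. So on the generic fiber of \eqref{eq:example} the matrix $\kappa B_0$ is nilpotent and nowhere zero, and its kernel is the unique possible $l$.

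It remains to check that \eqref{eq:example} is flat. Over $\F$, the scheme $\det B=v^{2m}$ is a weighted cone defined by $2m$ equations in $4m$ variables. It meets the diagonal matrices only at its vertex, so it has dimension $2m$. Likewise its locus $B_0=0$ has dimension $2m-2$. Away from that locus, the trace is a non-zero linear form in $\kappa$. So the special fiber of \eqref{eq:example} has the expected dimension $2m+3$, which proves flatness.

The points with $B=v^m$ are the twists of the unramified representations by the $m$-th power of the fundamental character of niveau $1$. Up to formal variables, their deformation rings are thus the completions of \eqref{eq:example}. For $m=1$ these are the rings found in \cite{LMM} for $K=\Q_p$ and $p>7$.

\begin{thebibliography}{LLLM}

\bibitem[CDM]{CDM} X.~Caruso, A.~David and A.~M\'ezard, \emph{Vari\'et\'es de Kisin stratifi\'ees et d\'eformations potentiellement Barsotti--Tate}, J. Inst. Math. Jussieu \textbf{17} (2018).

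\bibitem[CEGS]{CEGS} A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{Local geometry of moduli stacks of two-dimensional Galois representations}, arXiv:2207.14337.

\bibitem[CL]{CL} A.~Caraiani and B.~Levin, \emph{Kisin modules with descent data and parahoric local models}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018).

\bibitem[Col]{Col} P.~Colmez, \emph{$(\varphi,\Gamma)$-modules et repr\'esentations du mirabolique de $\GL_2(\Q_p)$}, Ast\'erisque \textbf{330} (2010).

\bibitem[EG1]{EG1} M.~Emerton and T.~Gee, \emph{``Scheme-theoretic images'' of morphisms of stacks}, Algebr. Geom. \textbf{8} (2021).

\bibitem[EG2]{EG2} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. \textbf{215}, Princeton University Press, 2023.

\bibitem[EGS]{EGS} M.~Emerton, T.~Gee and D.~Savitt, \emph{Lattices in the cohomology of Shimura curves}, Invent. Math. \textbf{200} (2015).

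\bibitem[Kim]{Kim} W.~Kim, \emph{The classification of $p$-divisible groups over $2$-adic discrete valuation rings}, Math. Res. Lett. \textbf{19} (2012).

\bibitem[Kis06]{Kis06} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006.

\bibitem[Kis09]{Kis09} M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of Math. \textbf{170} (2009).

\bibitem[KS]{KS} K.~Kansal and B.~Savoie, \emph{Non-generic components of the Emerton--Gee stack for $\GL_2$}, arXiv:2407.07883.

\bibitem[LLLM]{LLLM} D.~Le, B.~V.~Le Hung, B.~Levin and S.~Morra, \emph{Local models for Galois deformation rings and applications}, Invent. Math. \textbf{231} (2023).

\bibitem[LMM]{LMM} B.~V.~Le Hung, A.~M\'ezard and S.~Morra, \emph{Local model theory for non-generic tame potentially Barsotti--Tate deformation rings}, arXiv:2311.16617.

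\bibitem[PR]{PR} G.~Pappas and M.~Rapoport, \emph{$\Phi$-modules and coefficient spaces}, Mosc. Math. J. \textbf{9} (2009).

\bibitem[Ray]{Ray} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974).

\end{thebibliography}

\end{document}
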